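\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{retheorem}[1]
  {\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ \itshape}
  {\par\medskip}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\exc}{exc}

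\title{The minimum size of \(k\)-connected graphs\\ without long holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine the minimum number of edges in a \(k\)-connected chordal bipartite graph on \(n\) vertices, for all \(k\) and \(n\). For \(n \geq 3k\), it equals \(2k^2 - \lfloor k^2/4 \rfloor + \lceil (k+1)(n-3k)/2 \rceil\). This solves a problem of Zhang and Huang (2024), who treated \(k = 2\) and conjectured the lower bound \(\frac{k+1}{2}n - O(1)\) for larger \(k\).

  We also show that the conjectured bound does not depend on bipartiteness: every \(k\)-connected graph without an induced cycle of length at least five has at least \(\frac{k+1}{2}n - \frac{(k+2)^2}{8}\) edges. For each \(k \geq 2\), the coefficient \(\frac{k+1}{2}\) is optimal, and it is lost once induced \(5\)-cycles are permitted.
\end{abstract}

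\tableofcontents

\section{Introduction}

A \emph{hole} in a graph is an induced cycle of length at least four, and a hole is \emph{long} if its length is at least five. Graphs without long holes, also called \(4\)-chordal graphs, include the chordal graphs, the permutation graphs and the weakly chordal graphs of Hayward \cite{Hay85}. The bipartite ones are the \emph{chordal bipartite} graphs of Golumbic and Goss \cite{GG78}. These are exactly the graphs whose biadjacency matrices are totally balanced; see \cite{AF84,HKS85,Lub87}.

We ask how sparse a highly connected graph of this kind can be. Without any restriction on holes, Harary \cite{Har62} showed that the minimum size of a \(k\)-connected graph on \(n\) vertices is \(\lceil kn/2 \rceil\) for \(k \geq 2\). If all holes are forbidden, the minimum nearly doubles to \(kn - \binom{k+1}{2}\), as one sees by repeatedly deleting a simplicial vertex \cite{Dir61}. Zhan and Zhang \cite{ZZ24} study chordal graphs with a prescribed minimum degree instead.

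Zhang and Huang \cite{ZH24} raised the question for chordal bipartite graphs. They answered it for \(k = 2\), where the minimum is \(\lceil 3n/2 \rceil - 2\), and left higher connectivity open. They conjectured that for each \(k \geq 3\), a large chordal bipartite graph of connectivity \(k\) has at least \(\frac{k+1}{2}n - O(1)\) edges \cite[Conjecture~3.1]{ZH24}. Our main result proves the conjecture and gives the exact minimum. A \(k\)-connected bipartite graph has at least \(2k\) vertices, so every possible order is covered.

\begin{theorema} \label{thm:bipartite}
  Let \(k \geq 1\) and \(n \geq 2k\). The minimum number of edges in a \(k\)-connected chordal bipartite graph on \(n\) vertices is
  \begin{equation*}
    \begin{cases}
      2k^2 - \floor{\dfrac{(4k-n)^2}{4}} & \text{if } n \leq 3k, \\[3ex]
      2k^2 - \floor{\dfrac{k^2}{4}} + \ceil{\dfrac{(k+1)(n-3k)}{2}} & \text{if } n \geq 3k.
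    \end{cases}
  \end{equation*}
\end{theorema}

For \(k = 3, 4, 5, 6\) and \(n \geq 3k\), the minima are \(2n - 2\), \(\lceil 5n/2 \rceil - 2\), \(3n - 1\) and \(\lceil 7n/2 \rceil\), respectively. Thus, the additive term changes sign as \(k\) grows, and it is asymptotic to \(k^2/4\).

The coefficient \(\frac{k+1}{2}\) has also appeared in a second class of graphs without long holes. Verkama \cite[Theorem~A]{Ver26} proved that \(k\)-connected permutation graphs have at least \(\frac{k+1}{2}n - \binom{k+1}{2}\) edges, and showed that \(\frac32 n - 2\) is a lower bound for all \(2\)-connected graphs without long holes \cite[Section~2]{Ver26}. The proof of the first result uses the fact that a path between two extreme vertices of a permutation graph is dominating. Even a tree need not have a dominating path, so that argument does not cover chordal bipartite graphs. Our second result shows that the absence of long holes is enough by itself, for every \(k\).

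\begin{theorema} \label{thm:general}
  Let \(k \geq 1\), and let \(G\) be a \(k\)-connected graph on \(n\) vertices without long holes. Then
  \begin{equation} \label{eq:general}
    |E(G)| \geq \frac{k+1}{2}n - \frac12 \floor{\frac{(k+2)^2}{4}}.
  \end{equation}
  Moreover, the stronger bound
  \begin{equation} \label{eq:sharp}
    |E(G)| \geq \frac{k+1}{2}n - k
  \end{equation}
  holds in each of the following cases:
  \begin{enumerate}[(i)]
    \item \(k \leq 3\);
    \item \(G\) has an edge that lies in no triangle, or a clique on at least \(k\) vertices;
    \item \(G\) is a permutation graph.
  \end{enumerate}
\end{theorema}

Case (iii) establishes the constant \(k\) that was suggested on the basis of data in \cite[Section~6]{Ver26}. There are graphs without long holes that attain \eqref{eq:sharp} whenever \(n \geq 2k\) is a multiple of \(k\), so the coefficient of \(n\) in \eqref{eq:general} is best possible. We do not know whether \eqref{eq:sharp} holds for all graphs without long holes when \(k \geq 4\).

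Finally, the hypothesis on hole lengths cannot be relaxed. For \(k = 2\), this was observed in \cite[Section~6]{Ver26}.

\begin{theorema} \label{thm:five}
  For every \(k \geq 2\), there are infinitely many \(n\) for which some \(k\)-connected graph on \(n\) vertices has no hole of length at least six and has exactly
  \begin{equation*}
    \left(\frac{k+1}{2} - \frac{1}{3k}\right) n - k + \frac13
  \end{equation*}
  edges.
\end{theorema}

\paragraph{Outline}

Zhang and Huang point out that their induction does not extend to \(k \geq 3\), because deleting vertices can destroy \(k\)-connectivity \cite[Section~3]{ZH24}. We avoid this by never deleting anything. Instead, we enlarge a root set inside the original graph, where every cutset still has at least \(k\) vertices.

Section~\ref{sec:orderings} constructs a vertex ordering of a chordal bipartite graph that ends in a copy of \(K_{k,k}\), which serves as the root. In Section~\ref{sec:peeling}, we absorb the other vertices into the root one or two at a time, and obtain the lower bound in Theorem~\ref{thm:bipartite}. Section~\ref{sec:general} proves Theorem~\ref{thm:general} with a maximal clique as the root, and Section~\ref{sec:future} lists the questions that remain. All constructions, including the proof of Theorem~\ref{thm:five}, are in Appendix~\ref{sec:appendix}.

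\paragraph{Preliminaries}

Graphs are finite and simple. A \emph{cutset} is a set of vertices whose removal leaves a disconnected graph, and a graph is \emph{\(k\)-connected} if it has more than \(k\) vertices and no cutset of size less than \(k\). Such a graph has minimum degree at least \(k\).

For \(X \subseteq V(G)\), we write \(N(X)\) for the set of vertices outside \(X\) that have a neighbor in \(X\), and \(N[X] = X \cup N(X)\). We abbreviate \(N(\{v\})\) to \(N(v)\), and similarly for \(N[v]\). A vertex set is called connected if it induces a connected graph, and its components are the vertex sets of the components of that graph. A set \(X\) is \emph{complete} to a set \(Y\) if every vertex of \(X\) is adjacent to every vertex of \(Y\).

A \emph{permutation graph} has as vertices the entries of a permutation \(\pi\) of \([n] = \{1, \ldots, n\}\), two entries being adjacent when the larger one comes first. These graphs have no long holes; see \cite{Ver26} and the references there.

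\section{Rooted orderings of chordal bipartite graphs} \label{sec:orderings}

In this section and the next, \(G\) is a chordal bipartite graph with sides \(A\) and \(B\). By an \emph{ordering} of \(G\), we mean a linear order on \(A\) together with a linear order on \(B\). Vertices on different sides are never compared.

\begin{definition}
  An ordering is \emph{\(\Gamma\)-free} if the following holds for all \(a < a'\) in \(A\) and \(b < b'\) in \(B\): if \(ab\), \(ab'\) and \(a'b\) are edges, then so is \(a'b'\).
\end{definition}

It is classical that every chordal bipartite graph has a \(\Gamma\)-free ordering \cite{AF84,HKS85,Lub87}. We need to control which vertices come last. The proof below is the standard argument with doubly lexical orderings (see Lubiw \cite{Lub87}), modified so that one vertex on each side is held in place.

\begin{lemma} \label{lem:ordering}
  Let \(xy\) be an edge of \(G\) with \(x \in A\) and \(y \in B\). Then \(G\) has a \(\Gamma\)-free ordering in which \(N(y)\) is a final segment of \(A\) and \(N(x)\) is a final segment of \(B\).
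\end{lemma}

\begin{proof}
  Write \(\pos(v)\) for the position of \(v\) on its side. Among the orderings in which \(x\) and \(y\) are last, choose one that maximizes
  \begin{equation*}
    \sum_{ab \in E(G)} 2^{\pos(a) + \pos(b)} = \sum_{a \in A} 2^{\pos(a)} \rho(a),
    \qquad \text{where} \quad \rho(a) = \sum_{b \in N(a)} 2^{\pos(b)}.
  \end{equation*}
  If \(a < a'\) are vertices of \(A \setminus \{x\}\), then \(\rho(a) \leq \rho(a')\), since otherwise exchanging them would increase the sum. The same reasoning applies to \(B \setminus \{y\}\). Say that a vertex \emph{distinguishes} two others if it is adjacent to exactly one of them. We have shown:
  \begin{enumerate}[label=(\(*\))]
    \item If \(v < v'\) lie on the same side, are different from \(x\) and \(y\), and are distinguished by some vertex, then the last vertex distinguishing them is adjacent to \(v'\).
  \end{enumerate}
  Suppose that \(a < a'\) and \(a \in N(y)\). If \(a' = x\), then \(a' \in N(y)\). Otherwise, the same conclusion follows from \((*)\), because \(y\) is last in \(B\). Hence, \(N(y)\) is a final segment of \(A\). Symmetrically, \(N(x)\) is a final segment of \(B\).

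  Assume that the ordering is not \(\Gamma\)-free. For every \(t \geq 2\), we will find vertices \(a_1 < \ldots < a_t\) in \(A\) and \(b_1 < \ldots < b_t\) in \(B\) such that
  \begin{enumerate}[(a)]
    \item \(a_i b_j\) is an edge if and only if \(i = j = 1\) or \(|i - j| = 1\);
    \item for \(1 \leq i \leq t - 2\), the last vertex distinguishing \(a_i\) and \(a_{i+1}\) is \(b_{i+2}\), and the last vertex distinguishing \(b_i\) and \(b_{i+1}\) is \(a_{i+2}\).
  \end{enumerate}
  This is impossible in a finite graph. The case \(t = 2\) is our assumption, so suppose that the vertices have been found for some \(t \geq 2\).

  The vertex \(a_t\) is adjacent to \(b_{t-1}\) but not to the later vertex \(b_t\). Since \(N(x)\) is a final segment, \(a_t \neq x\), and so \((*)\) applies to \(a_{t-1} < a_t\). These two vertices are distinguished by \(b_t\), which is adjacent to \(a_{t-1}\). Therefore, the last vertex \(b_{t+1}\) distinguishing them satisfies \(b_{t+1} > b_t\), and it is adjacent to \(a_t\) but not to \(a_{t-1}\). By (b), it does not distinguish \(a_i\) and \(a_{i+1}\) for any \(i \leq t - 2\). Thus, \(a_t\) is its only neighbor among \(a_1, \ldots, a_t\). Symmetrically, the last vertex \(a_{t+1}\) distinguishing \(b_{t-1}\) and \(b_t\) comes after \(a_t\), and \(b_t\) is its only neighbor among \(b_1, \ldots, b_t\).

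  Apart from a possible edge \(a_{t+1} b_{t+1}\), the \(2t + 2 \geq 6\) chosen vertices induce a path with ends \(a_{t+1}\) and \(b_{t+1}\). That edge would close a long hole, so it is absent. Hence, (a) and (b) hold for \(t + 1\).
\end{proof}

The right choice of \(xy\) is a \emph{bisimplicial} edge, meaning that \(N(x)\) is complete to \(N(y)\). The existence of such an edge is due to Golumbic and Goss \cite{GG78}, and it can also be read off from the lemma.

\begin{lemma} \label{lem:root}
  If \(G\) is \(k\)-connected, then it has a \(\Gamma\)-free ordering in which the last \(k\) vertices of \(A\) are complete to the last \(k\) vertices of \(B\).
\end{lemma}

\begin{proof}
  Take any \(\Gamma\)-free ordering. Let \(x\) be the first vertex of \(A\), and let \(y\) be the first neighbor of \(x\). If \(a' \in N(y) \setminus \{x\}\) and \(b' \in N(x) \setminus \{y\}\), then \(x < a'\) and \(y < b'\), so \(a'b'\) is an edge. Hence, \(N(y)\) is complete to \(N(x)\). Both sets have at least \(k\) elements, and Lemma~\ref{lem:ordering} provides a new ordering in which they are final segments.
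\end{proof}

\section{Growing the root} \label{sec:peeling}

This section proves Theorem~\ref{thm:bipartite}, up to a construction in the appendix. Let \(G\) be \(k\)-connected, fix an ordering as in Lemma~\ref{lem:root}, and let \(K\) consist of the last \(k\) vertices of each side. Then \(K\) induces a copy of \(K_{k,k}\). The following property is what we maintain as vertices are absorbed into the root.

\begin{definition}
  A nonempty connected set \(D \subseteq V(G) \setminus K\) is \emph{low} if every vertex of \(N(D)\) comes after all vertices of \(D\) on its own side.
\end{definition}

Every component of \(V(G) \setminus K\) is low, since its neighbors lie in \(K\). Also, every low set \(D\) satisfies
\begin{equation} \label{eq:boundary}
  |N(D)| \geq k.
\end{equation}
Indeed, either \(N(D)\) is a cutset, or \(N[D] = V(G)\) and \(N(D)\) contains \(K\).

\begin{lemma} \label{lem:last}
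  Let \(D\) be low, and let \(v\) be the last vertex of \(D\) on one of the two sides. Then \(v\) is adjacent to every vertex of \(N(D)\) on the other side. Furthermore, every component of \(D \setminus \{v\}\) is low.
\end{lemma}

\begin{proof}
  Let \(p_0 \in N(D)\) lie on the side opposite to \(v\), and let \(p_0, p_1, \ldots, p_m = v\) be a shortest path in \(G[D \cup \{p_0\}]\). The path is induced and \(m\) is odd. Suppose that \(m \geq 3\). Since \(D\) is low, we have \(p_2 < p_0\).

  If \(p_{i+2} < p_i\) and \(i + 3 \leq m\), then \(p_{i+3} < p_{i+1}\). Otherwise, the edges \(p_{i+2} p_{i+1}\), \(p_{i+2} p_{i+3}\) and \(p_i p_{i+1}\) would force the chord \(p_i p_{i+3}\), as the ordering is \(\Gamma\)-free. By induction, \(v = p_m < p_{m-2}\). This contradicts the choice of \(v\), because \(p_{m-2} \in D\). Hence, \(m = 1\).

  For the second claim, each component \(D'\) of \(D \setminus \{v\}\) has \(N(D') \subseteq N(D) \cup \{v\}\), and \(v\) comes after all other vertices of \(D\) on its side.
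\end{proof}

Applying the lemma on both sides gives two vertices that are jointly responsible for \(k + 1\) edges. This is the source of the coefficient \(\frac{k+1}{2}\).

\begin{lemma} \label{lem:pair}
  Let \(D\) be low with \(|D| \geq 2\), and let \(u\) and \(v\) be its last vertices in \(A\) and \(B\), respectively. Then \(uv\) is an edge, every vertex of \(N(D)\) is adjacent to \(u\) or \(v\), and every component of \(D \setminus \{u, v\}\) is low.
\end{lemma}

\begin{proof}
  Both vertices exist, since \(D\) contains an edge. The statement about \(N(D)\) is immediate from Lemma~\ref{lem:last}. Let \(D'\) be the component of \(D \setminus \{v\}\) containing \(u\). It is low, its last vertex in \(A\) is \(u\), and \(v \in N(D')\) because \(D\) is connected. Lemma~\ref{lem:last} applied to \(D'\) shows that \(uv\) is an edge and that the components of \(D' \setminus \{u\}\) are low. The remaining components of \(D \setminus \{u, v\}\) are components of \(D \setminus \{v\}\), so they are low too.
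\end{proof}

It remains to count. For \(m \geq 1\), define
\begin{equation} \label{eq:f}
  c(m) = \begin{cases}
    \ceil{k/2} & \text{if } m \equiv k \pmod 2, \\
    \floor{k/2} + 1 & \text{otherwise},
  \end{cases}
  \qquad
  f(m) = \max\left\{k - \floor{m/2},\ c(m)\right\}.
\end{equation}
Then \(f(m) = k - \lfloor m/2 \rfloor\) for \(m \leq k\), and \(f(m) = c(m)\) for \(m \geq k\). Note that \(1 \leq f(m) \leq k\) and \(c(m) + c(m+1) = k + 1\). The partial sums \(F(m) = f(1) + \ldots + f(m)\), with \(F(0) = 0\), are therefore given by
\begin{equation} \label{eq:F}
  F(m) = \begin{cases}
    km - \floor{m^2/4} & \text{if } 0 \leq m \leq k, \\[0.5ex]
    F(k) + \ceil{(k+1)(m-k)/2} & \text{if } m \geq k.
  \end{cases}
\end{equation}
For \(C \subseteq V(G)\), let \(\inc(C)\) denote the number of edges with at least one end in \(C\).

\begin{proposition} \label{prop:count}
  If every component of \(C \subseteq V(G) \setminus K\) is low, then \(\inc(C) \geq F(|C|)\).
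\end{proposition}

\begin{proof}
  We use induction on \(m = |C|\). If \(m \leq k\), then the degree bound and bipartiteness suffice:
  \begin{equation*}
    \inc(C) = \sum_{v \in C} \deg(v) - |E(G[C])| \geq km - \floor{\frac{m^2}{4}} = F(m).
  \end{equation*}
  Let \(m > k\), and choose a component \(D\) of \(C\). If \(D\) is a single vertex \(v\), then
  \begin{equation*}
    \inc(C) = \inc(C \setminus \{v\}) + \deg(v) \geq F(m-1) + k \geq F(m).
  \end{equation*}
  Otherwise, take \(u\) and \(v\) from Lemma~\ref{lem:pair}, and let \(C' = C \setminus \{u, v\}\). All components of \(C'\) are low. The edge \(uv\) and the edges from \(\{u, v\}\) to \(N(D)\) have no end in \(C'\), and by \eqref{eq:boundary} there are at least \(k + 1\) of them in total. Hence,
  \begin{equation*}
    \inc(C) \geq \inc(C') + k + 1 \geq F(m-2) + k + 1 = F(m),
  \end{equation*}
  where the last equality uses \(f(m-1) + f(m) = k + 1\).
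\end{proof}

We can now assemble the main result.

\begin{retheorem}{thm:bipartite}
  Let \(k \geq 1\) and \(n \geq 2k\). The minimum number of edges in a \(k\)-connected chordal bipartite graph on \(n\) vertices is \(2k^2 - \lfloor (4k-n)^2/4 \rfloor\) if \(n \leq 3k\), and \(2k^2 - \lfloor k^2/4 \rfloor + \lceil (k+1)(n-3k)/2 \rceil\) if \(n \geq 3k\).
\end{retheorem}

\begin{proof}
  There are \(k^2\) edges inside \(K\), so Proposition~\ref{prop:count} with \(C = V(G) \setminus K\) gives
  \begin{equation*}
    |E(G)| \geq k^2 + F(n - 2k).
  \end{equation*}
  By Lemma~\ref{lem:extremal} in the appendix, equality is attained for all \(k\) and \(n \geq 2k\). Put \(m = n - 2k\). For \(m \leq k\), formula \eqref{eq:F} gives
  \begin{equation*}
    k^2 + F(m) = k^2 + km - \floor{\frac{m^2}{4}} = 2k^2 - \floor{\frac{(2k - m)^2}{4}},
  \end{equation*}
  which is the first expression in the statement. In particular, \(k^2 + F(k) = 2k^2 - \lfloor k^2/4 \rfloor\), and the second expression follows from the other case of \eqref{eq:F}.
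\end{proof}

\section{From bicliques to maximal cliques} \label{sec:general}

Without bipartiteness, \(\Gamma\)-free orderings are no longer available. We will instead use the following setup throughout this section.

\begin{construction} \label{const:clique}
  Let \(G\) be a \(k\)-connected graph on \(n\) vertices without long holes, and let \(Q\) be an inclusion-maximal clique. For each \(w \notin Q\), the set \(Q \setminus N(w)\) is a nonempty clique. Let \(D_w\) be the component of \(V(G) \setminus N[w]\) that contains it, and put \(S_w = N(D_w)\).
\end{construction}

The set \(S_w\) is contained in \(N(w)\) and separates \(w\) from \(D_w\), so \(|S_w| \geq k\). Thus, each neighbor of \(w\) outside \(S_w\) accounts for one unit of degree in excess of \(k\). The key point is that every vertex outside \(N[Q]\) arises in this way. The proof rests on a familiar way of closing a long hole through a separator; compare \cite{Hay85} and \cite[Section~4]{CPPT20}.

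\begin{lemma} \label{lem:parent}
  For every vertex \(s \notin N[Q]\), there is a vertex \(w \notin Q\) with \(s \in N(w) \setminus S_w\).
\end{lemma}

\begin{proof}
  Write \(D = D_s\) and \(S = S_s\). Then \(Q \subseteq D\), and \(S\) is a nonempty subset of \(N(s)\) that is disjoint from \(Q\). For \(w \in S\), let \(E_w\) be the component of \(D \setminus N(w)\) containing \(Q \setminus N(w)\). Choose \(w \in S\) with \(|E_w|\) as small as possible, and put
  \begin{equation*}
    T = N(E_w) \cap D.
  \end{equation*}
  Observe that \(Q \cap N(w) \subseteq T \subseteq N(w)\). We claim that every vertex \(u \in S \cap N(E_w)\) is adjacent to \(w\). Suppose that such a vertex \(u\) is not. Since \(w\) has no neighbor in \(E_w\), we also have \(u \neq w\).

  First, \(u\) is adjacent to every \(t \in T\). If it were not, a shortest path \(P\) from \(u\) to \(t\) with interior in \(E_w\) would be induced and have at least three vertices. The only neighbor of \(s\) on \(P\) is \(u\), and the only neighbor of \(w\) on \(P\) is \(t\). Since \(s\) and \(w\) are adjacent, they would form a long hole together with \(P\).

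  It follows that \(Q \setminus N(u) \subseteq Q \setminus T \subseteq E_w\). So \(E_u\) is a connected subset of \(D\) that meets \(E_w\) and avoids \(T\), which forces \(E_u \subseteq E_w\). The inclusion is strict, because \(u\) has a neighbor in \(E_w\). This contradicts the choice of \(w\), and the claim is proved.

  Every vertex of \(N(E_w)\) lies in \(T\) or in \(S\), so we now know that \(N(E_w) \subseteq N(w)\). Hence, \(E_w\) is a component of \(V(G) \setminus N[w]\), that is, \(E_w = D_w\). The vertex \(s\) is adjacent to \(w\) and has no neighbor in \(D \supseteq D_w\), as required.
\end{proof}

Define the \emph{excess} of a vertex set \(X\) by \(\exc(X) = \sum_{v \in X} (\deg(v) - k)\). Every term of this sum is nonnegative.

\begin{proposition} \label{prop:clique}
  In the setting of Construction~\ref{const:clique},
  \begin{equation*}
    2|E(G)| \geq (k+1)n - \bigl(|N[Q]| - \exc(Q)\bigr).
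  \end{equation*}
\end{proposition}

\begin{proof}
  Using \(|S_w| \geq k\) and then Lemma~\ref{lem:parent}, we find that
  \begin{equation*}
    \exc(V(G) \setminus Q) \geq \sum_{w \notin Q} |N(w) \setminus S_w| \geq n - |N[Q]|.
  \end{equation*}
  The claim follows from \(2|E(G)| = kn + \exc(Q) + \exc(V(G) \setminus Q)\).
\end{proof}

All parts of Theorem~\ref{thm:general} now come down to estimating \(|N[Q]|\).

\begin{retheorem}{thm:general}
  A \(k\)-connected graph \(G\) on \(n\) vertices without long holes has at least \(\frac{k+1}{2}n - \frac12 \lfloor (k+2)^2/4 \rfloor\) edges. It has at least \(\frac{k+1}{2}n - k\) edges if (i) \(k \leq 3\), if (ii) it has an edge in no triangle or a clique on at least \(k\) vertices, or if (iii) it is a permutation graph.
\end{retheorem}

\begin{proof}
  Let \(Q\) be any maximal clique, and write \(q = |Q| \geq 2\). Each \(v \in Q\) has \(\deg(v) - q + 1\) neighbors outside \(Q\), so
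  \begin{equation*}
    |N[Q]| \leq q + \sum_{v \in Q} (\deg(v) - q + 1) = q(k + 2 - q) + \exc(Q).
  \end{equation*}
  Proposition~\ref{prop:clique} gives
  \begin{equation*}
    2|E(G)| \geq (k+1)n - q(k + 2 - q).
  \end{equation*}
  Since \(q(k + 2 - q) \leq \lfloor (k+2)^2/4 \rfloor\), this proves the general bound. Moreover,
  \begin{equation*}
    q(k + 2 - q) = 2k + (q - 2)(k - q)
  \end{equation*}
  is at most \(2k\) if \(q = 2\) or \(q \geq k\). In case (i), every maximal clique satisfies one of these conditions, and in case (ii), some maximal clique does.

  For (iii), let \(G\) be the graph of a permutation \(\pi\). Let \(x = \pi(1)\) be the first entry and \(y = 1\) the smallest entry. Since \(G\) is connected and \(n \geq 2\), these are distinct, and hence adjacent. The neighbors of \(x\) are the entries smaller than \(x\), and the neighbors of \(y\) are the entries to the left of \(y\). Choose a maximal clique \(Q\) containing both.

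  Let \(z \in Q \setminus \{x, y\}\), so that \(z\) is smaller than \(x\) and lies to the left of \(y\). A neighbor of \(z\) is either to the left of \(z\), and thus adjacent to \(y\), or smaller than \(z\), and thus adjacent to \(x\). Therefore, \(N[Q] \subseteq N(x) \cup N(y)\), and
  \begin{equation*}
    |N[Q]| \leq \deg(x) + \deg(y) \leq 2k + \exc(Q).
  \end{equation*}
  One more application of Proposition~\ref{prop:clique} completes the proof.
\end{proof}

\section{Future directions} \label{sec:future}

\paragraph{The additive term}

By Theorem~\ref{thm:general} and Lemma~\ref{lem:product}, the best additive constant for all graphs without long holes lies between \(k\) and \(\frac12 \lfloor (k+2)^2/4 \rfloor\). Our estimate of \(|N[Q]|\) is tight only when no vertex outside \(Q\) has two neighbors in \(Q\). It seems unlikely that this can happen for every maximal clique without creating additional edges elsewhere.

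\begin{conjecture}
  Every \(k\)-connected graph on \(n\) vertices without long holes has at least \(\frac{k+1}{2}n - k\) edges.
\end{conjecture}

The first open case is \(k = 4\), where we have proved the bound with \(\frac92\) in place of \(4\).

\paragraph{Longer holes}

For \(k = 2\), the optimal coefficient of \(n\) among graphs with no hole longer than \(\ell\) is \(\frac{\ell - 1}{\ell - 2}\) \cite{Ver26}. Theorem~\ref{thm:five} matches this value for \(\ell = 5\), but we do not expect it to be optimal for large \(k\).

\begin{problem}
  Determine the optimal coefficient for \(k \geq 3\) and \(\ell \geq 5\).
\end{problem}

\begin{thebibliography}{CPPT20}

\bibitem[AF84]{AF84}
R.~P. Anstee and M.~Farber.
``Characterizations of totally balanced matrices''.
\emph{J. Algorithms} 5 (1984), 215--230.

\bibitem[CPPT20]{CPPT20}
M.~Chudnovsky, M.~Pilipczuk, M.~Pilipczuk and S.~Thomass\'e.
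``On the maximum weight independent set problem in graphs without induced cycles of length at least five''.
\emph{SIAM J. Discrete Math.} 34 (2020), 1472--1483. arXiv:1903.04761.

\bibitem[Dir61]{Dir61}
G.~A. Dirac.
``On rigid circuit graphs''.
\emph{Abh. Math. Sem. Univ. Hamburg} 25 (1961), 71--76.

\bibitem[GG78]{GG78}
M.~C. Golumbic and C.~F. Goss.
``Perfect elimination and chordal bipartite graphs''.
\emph{J. Graph Theory} 2 (1978), 155--163.

\bibitem[Har62]{Har62}
F.~Harary.
``The maximum connectivity of a graph''.
\emph{Proc. Natl. Acad. Sci. USA} 48 (1962), 1142--1146.

\bibitem[Hay85]{Hay85}
R.~B. Hayward.
``Weakly triangulated graphs''.
\emph{J. Combin. Theory Ser. B} 39 (1985), 200--208.

\bibitem[HKS85]{HKS85}
A.~J. Hoffman, A.~W.~J. Kolen and M.~Sakarovitch.
``Totally-balanced and greedy matrices''.
\emph{SIAM J. Algebraic Discrete Methods} 6 (1985), 721--730.

\bibitem[Lub87]{Lub87}
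A.~Lubiw.
``Doubly lexical orderings of matrices''.
\emph{SIAM J. Comput.} 16 (1987), 854--879.

\bibitem[Ver26]{Ver26}
E.~Verkama.
``Permutation patterns and higher connectivity in inversion graphs''.
arXiv preprint, November 2026.

\bibitem[ZH24]{ZH24}
L.~Zhang and Y.~Huang.
``The minimum size of 2-connected chordal bipartite graphs''.
2024. arXiv:2410.20810.

\bibitem[ZZ24]{ZZ24}
X.~Zhan and L.~Zhang.
``The minimum size of a chordal graph with given order and minimum degree''.
2024. arXiv:2409.10261.

\end{thebibliography}

\clearpage
\appendix
\section{The extremal graphs} \label{sec:appendix}

We give three families of graphs, one for each theorem. To certify connectivity, we use the following observation. Suppose that a graph with more than \(k\) vertices contains \(k\) disjoint paths, and that every vertex lies on or has a neighbor on each of them. Deleting fewer than \(k\) vertices leaves one of the paths intact, so the graph is \(k\)-connected.

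\begin{construction} \label{const:band}
  Let \(k \geq 1\) and \(n \geq 2k\), and recall \(f\) from \eqref{eq:f}. For \(j \in [n]\), put
  \begin{equation*}
    d_j = \begin{cases}
      k & \text{if } j \leq 2k, \\
      f(n - j + 1) & \text{if } j > 2k,
    \end{cases}
    \qquad \text{and} \qquad \ell_j = j - 2d_j + 1.
  \end{equation*}
  The graph \(B_{k,n}\) has vertex set \([n]\), and \(i < j\) are adjacent if \(j - i\) is odd and \(i \geq \ell_j\).
\end{construction}

\begin{example}
  For \(n \geq 7\), the graph \(B_{3,n}\) joins all pairs at difference \(1\) or \(3\), and has the two further edges \(\{1, 6\}\) and \(\{n - 5, n\}\). This makes \(2n - 2\) edges.
\end{example}

\begin{lemma} \label{lem:extremal}
  The graph \(B_{k,n}\) is chordal bipartite, has connectivity exactly \(k\), and has \(k^2 + F(n - 2k)\) edges.
\end{lemma}

\begin{proof}
  The graph is bipartite by parity, and its first \(2k\) vertices induce \(K_{k,k}\). Each \(j > 2k\) has \(\ell_j \geq 1\), and hence exactly \(d_j\) smaller neighbors. This gives the number of edges.

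  Next, we have \(d_{j+2} \leq d_j + 1\). For \(j \leq 2k\) this holds because \(f \leq k\), and for \(j > 2k\) it follows from \eqref{eq:f}. Thus, \(\ell_j\) is nondecreasing on each parity class. Consider a cycle of length at least six. Let \(j\) be its largest vertex, let \(i < i'\) be the neighbors of \(j\) on the cycle, and let \(j' \neq j\) be the other neighbor of \(i'\) on the cycle. If \(j' > i\), then \(\ell_{j'} \leq \ell_j \leq i\). If \(j' < i\), then \(\ell_i \leq \ell_{i'} \leq j'\). In both cases, \(ij'\) is a chord, so the graph is chordal bipartite.

  We turn to connectivity. The number \(c_j = c(n - j + 1)\) depends only on the parity of \(j\), so we may define it for all \(j \in \mathbb Z\). It satisfies \(c_j + c_{j+1} = k + 1\), and \(1 \leq c_j \leq d_j\) for \(j \in [n]\). Let
  \begin{equation*}
    \varphi(j) = j - 2c_j + 1.
  \end{equation*}
  Then \(\varphi(j) < j\), the map \(\varphi\) changes parity, and \(\varphi(\varphi(j)) = j - 2k\). Hence, \(\varphi\) is a bijection of \(\mathbb Z\) with \(k\) orbits, each of which is the union of an even and an odd residue class modulo \(2k\). Since \(j\) and \(\varphi(j)\) are adjacent whenever both lie in \([n]\), the orbits give \(k\) disjoint paths in \(B_{k,n}\). Any \(k\) consecutive integers of the same parity meet every orbit. It is therefore enough to find \(k\) such integers in the neighborhood of each vertex \(j\).

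  If \(j \leq 2k\), we find them in the initial \(K_{k,k}\). The last \(2k\) vertices also induce \(K_{k,k}\): for \(m \leq 2k\), the vertex \(n - m + 1\) is preceded by \(k - \lfloor m/2 \rfloor\) of them on the opposite side, and \(d_{n-m+1} \geq k - \lfloor m/2 \rfloor\). This handles \(j > n - 2k\). Any other vertex \(j\) is adjacent to
  \begin{equation*}
    j - 2c_j + 1,\ \ldots,\ j - 3,\ j - 1,\ j + 1,\ j + 3,\ \ldots,\ j + 2c_{j+1} - 1,
  \end{equation*}
  which are \(k + 1\) consecutive integers of the same parity. So \(B_{k,n}\) is \(k\)-connected. Its connectivity is exactly \(k\), because the vertex \(n\) has degree \(k\).
\end{proof}

The other two families start from the Cartesian product \(K_k \mathbin{\square} P_m\) of a complete graph and a path on \(m\) vertices. We write its vertices as \(u_t\), where \(u\) ranges over a set of size \(k\) and \(0 \leq t < m\). Each \emph{layer} \(L_t\), consisting of the vertices with index \(t\), is a clique. Each \emph{track} \(u_0, u_1, \ldots, u_{m-1}\) is a path, and there are no other edges.

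\begin{lemma} \label{lem:product}
  For \(m \geq 2\), the graph \(K_k \mathbin{\square} P_m\) is \(k\)-connected, has no long holes, and has \(\frac{k+1}{2}n - k\) edges, where \(n = km\).
\end{lemma}

\begin{proof}
  The number of edges is \(m\binom k2 + (m-1)k = \frac{k+1}{2}n - k\). Every vertex lies on or has a neighbor on each track, which gives \(k\)-connectivity. A hole meets a clique in at most two vertices, and these are consecutive, so it stays connected when they are removed. Hence, no hole has vertices both before and after a layer. Every hole thus lies in two consecutive layers and has length four.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
  Let \(k \geq 2\) and \(s \geq 1\). Start with \(K_k \mathbin{\square} P_{3s+1}\), which has \(n = k(3s + 1)\) vertices, and fix two tracks \(p\) and \(q\). For each index \(t \equiv 1 \pmod 3\), delete the edges \(p_t q_t\) and \(p_{t+1} q_{t+1}\), and add the edge \(q_t p_{t+1}\). This lowers the number of edges by \(s = \frac{n}{3k} - \frac13\), so by Lemma~\ref{lem:product} the edge count is as stated.

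  Call the vertices \(p_t\) and \(q_{t+1}\) with \(t \equiv 1 \pmod 3\) \emph{exceptional}. Every other vertex lies on or has a neighbor on each track. An exceptional vertex has \(k\) neighbors, none of which is exceptional. After deleting fewer than \(k\) vertices, some track is intact and each exceptional vertex retains a neighbor. The remaining graph is therefore connected.

  It remains to bound the length of a hole \(H\). The layers with index divisible by \(3\) are still cliques, so as in Lemma~\ref{lem:product}, \(H\) cannot have vertices both before and after such a layer. By periodicity, we may assume that \(H\) lies in \(L_0 \cup L_1 \cup L_2 \cup L_3\).

  Suppose that \(H\) meets \(L_0\). Each vertex of \(L_0\) has only one neighbor in \(L_1\), so \(H\) contains a path \(u_1, u_0, v_0, v_1\). If \(u_1\) and \(v_1\) are adjacent, then \(H\) has length four. Otherwise, \(\{u, v\} = \{p, q\}\). Every neighbor of \(p_1\) other than \(p_0\) is adjacent to \(q_1\), so \(H\) has length five. If \(H\) meets \(L_3\), the same argument applies, since every neighbor of \(q_2\) other than \(q_3\) is adjacent to \(p_2\).

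  Finally, suppose that \(H\) lies in \(L_1 \cup L_2\) and has length at least six. Each of these layers is a clique with one edge removed, and \(H\) contains no triangle. So \(H\) has exactly three vertices in each layer, including \(p_1\), \(q_1\), \(p_2\), \(q_2\) and a third vertex \(r_1 \in L_1\). But then \(q_1\) has the three neighbors \(r_1\), \(p_2\) and \(q_2\) on \(H\), which is impossible.
\end{proof}

\end{document}
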